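\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\UU}{\mathfrak U(\mathfrak g)}
\newcommand{\CC}{\mathfrak C}
\newcommand{\LC}{\mathcal L}
\newcommand{\dd}{\mathsf d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\allowdisplaybreaks

\begin{document}

\title{On the relations in super Kac-Moody 2-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

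\begin{abstract}
We give a short proof of the theorem of Brundan and Ellis that the
inversion relations in a super Kac-Moody 2-category imply the second
adjunction, the bubble relations and cyclicity. Their spanning and
decategorification theorems are then deduced.
\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf Overview.}
A Kac-Moody 2-category has two presentations. The one of Rouquier
\cite{R} has a single adjunction and asks that certain matrices be
invertible. The one of Khovanov and Lauda \cite{KL} has a second
adjunction, cyclicity, and a calculus of dotted bubbles. Brundan \cite{B}
derived the second from the first. The main result of Brundan and Ellis
\cite{BE} is the super version of this implication, which we state below
as the Main Theorem.

Their proof fills \cite[\S\S2--7]{BE}. Most of its steps split into cases
according to the weight, and a Chevalley involution has to be constructed
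to pass between the cases. The dot slides, the Grassmannian relation, the
pitchfork relations, the adjunction and the bubble slides each need a
calculation of their own.

The proof given here rests on two observations.
\begin{itemize}
\item The inversion relations for positive and negative weights are a
single statement, which characterizes the leftward cup \emph{together with
all of its bubbles} by a universal property (Corollary~\ref{rec}).
\item One can use this property to pull an upward strand through a leftward
cup (section~\ref{pull}). The resulting identity and its mate contain the
bubble slides, the pitchfork relations and both zigzag identities.
\end{itemize}
No involution is needed, and the calculations are the same in every weight.

\vspace{2mm}\noindent{\bf 2-Supercategories.}
We work in strict 2-supercategories \cite{BE2} over a supercommutative
ring $\kk$. Juxtaposition of two 2-morphisms always means \emph{vertical}
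composition. Juxtaposition with a 1-morphism means horizontal composition
with its identity. For homogeneous $v:Y\to Y'$ and $w:Z\to Z'$, the
interchange law reads
$$
(vZ')(Yw)=(-1)^{|v||w|}(Y'w)(vZ).
$$
In particular, each $\End(1_\la)$ is supercommutative. A subscript, as in
$x_2$ or $\tau_1$, gives the position of a generator, counted from the left.

\vspace{2mm}\noindent{\bf Super Kac-Moody 2-categories.}
Let $(-d_{ij})_{i,j\in I}$ be a generalized Cartan matrix, with simple
roots $\alpha_i$, coroots $h_i$ and weight lattice $P$, so that
$\langle h_i,\alpha_j\rangle=-d_{ij}$. Each $i\in I$ has a parity $|i|$.
If some $i$ is odd, then $2$ is to be invertible in $\kk$. Fix polynomials
$Q_{ij}(u,v)=\sum_{p,m}Q_{ij}^{pm}u^pv^m$ over $\kk_{\bar0}$ and units
$t_{ij},c_{\la;i}\in\kk_{\bar0}^\times$ such that:
\begin{itemize}
\item $Q_{ii}=0$ and $Q_{ij}(u,v)=Q_{ji}(v,u)$;
\item for $i\ne j$, $Q_{ij}$ is $t_{ij}u^{d_{ij}}$ plus terms of lower
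degree in $u$;
\item for odd $i$, only even powers of $u$ occur in $Q_{ij}$ (so $d_{ij}$
is even);
\item $t_{ii}=1$ and $c_{\la+\alpha_j;i}=t_{ij}c_{\la;i}$.
\end{itemize}
This covers all of the parameters allowed in \cite{BE}.

The 2-supercategory $\UU$ has objects $P$ and generating 1-morphisms
$E_i1_\la:\la\to\la+\alpha_i$ and $F_i1_\la:\la\to\la-\alpha_i$. Its
generating 2-morphisms are $x:E_i\to E_i$ of parity $|i|$,
$\tau:E_iE_j\to E_jE_i$ of parity $|i||j|$, and the even 2-morphisms
$\eta:1\to F_iE_i$ and $\eps:E_iF_i\to1$. On $E_iE_j$ and $E_iE_jE_k$ they
satisfy the quiver Hecke superalgebra relations of \cite{KKT}:
\begin{gather}
\tau x_1-(-1)^{|i||j|}x_2\tau=x_1\tau-(-1)^{|i||j|}\tau x_2=\delta_{ij},
\qquad \tau^2=Q_{ij}(x_1,x_2),\label{hecke}\\
\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2=\delta_{ik}\sum_{p,m}Q_{ij}^{pm}
\sum_{r+t=p-1}(-1)^{|i|(|j|+t)}x_1^rx_2^mx_3^t.\label{braid}
\end{gather}
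Exponents of dots always range over non-negative integers. We also impose
$(\eps E_i)(E_i\eta)=1$ and $(F_i\eps)(\eta F_i)=1$. The \emph{right mate}
of $\phi:E_jZ\to Z'E_j$ is
$$
\phi^\flat:=(F_jZ'\eps)(F_j\phi F_j)(\eta ZF_j):ZF_j\to F_jZ'.
$$
So $x^\flat$ is the downward dot, $\sigma:=\tau^\flat$ is the rightward
crossing, and $\tau^{\flat\flat}$ is the downward crossing.

When $i$ and $\la$ are fixed, we abbreviate
$$
E:=E_i,\quad F:=F_i,\quad h:=\langle h_i,\la\rangle,\quad
s:=(-1)^{|i|},\quad c:=c_{\la;i}.
$$
On $EF$ and on $FE$, we write $x$ for the dot on the factor $E$. The
remaining relations, the \emph{inversion relations}, make
$\sigma:E_jF_i\to F_iE_j$ invertible for $i\neq j$, together with the matrices
\begin{align}
(\sigma,\eps,\eps x,\dots,\eps x^{h-1})^{\mathrm T}&:EF1_\la\to
FE1_\la\oplus1_\la^{\oplus h}&&(h\ge0),\label{inv1}\\
(\sigma,\eta,x\eta,\dots,x^{-h-1}\eta)&:EF1_\la\oplus1_\la^{\oplus-h}\to
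FE1_\la&&(h\le0).\label{inv2}
\end{align}

\vspace{2mm}\noindent{\bf The theorem.}
Let $\sigma':F_iE_j\to E_jF_i$ be $\sigma^{-1}$ if $i\ne j$. If $i=j$, let
$-\sigma'$ and $\ell$ be the first and last entries of the inverse of
\eqref{inv1} or \eqref{inv2}. The leftward cup $\eta':1_\la\to EF1_\la$ and
cap $\eps':FE1_\la\to1_\la$ are
\begin{equation}\label{old}
\eta':=\begin{cases}c\,\ell&(h>0),\\ s^{h+1}c\,\sigma'x^{-h}\eta&(h\le0),\end{cases}
\qquad
\eps':=\begin{cases}c^{-1}\ell&(h<0),\\ -s^hc^{-1}\eps x^h\sigma'&(h\ge0).\end{cases}
\end{equation}
Their parity $|i|(h+1)$ does not change when a root is added to $\la$.
For $n\ge0$ we have the bubbles $b_n:=\eps x^n\eta'$ and
$\bar b_n:=\eps'x^n\eta$. The \emph{left mate} of $\psi:ZE_j\to E_jZ'$ is
$$
\psi^\sharp:=(\eps'Z'F_j)(F_j\psi F_j)(F_jZ\eta'):F_jZ\to Z'F_j.
$$

\begin{main}[Brundan--Ellis]
The following hold in $\UU$.
\begin{enumerate}
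\item \emph{Second adjunction.} $(E\eps')(\eta'E)=s^{h+1}$ and
$(\eps'F)(F\eta')=1$.
\item \emph{Infinite Grassmannian relation.} One can define $b_n$ and
$\bar b_n$ for $n<0$ so that
$$
B_\la(u):=\sum_{n\in\Z}b_nu^{-n-1}=cu^{-h}+O(u^{-h-1}),\qquad
B_\la(u)^{-1}=\sum_{n\in\Z}s^{h+n+1}\bar b_nu^{-n-1}.
$$
Put $\dd:=c^{-1}b_h$. If $i$ is odd then $\dd^2=0$, and $b_{n+1}=\dd b_n$
and $\bar b_{n+1}=\dd\bar b_n$ whenever $n+h$ is odd.
\item \emph{Double crossings and curls.} On $FE1_\la$ and $EF1_\la$,
\begin{align*}
\sigma\sigma'&=-1+\sum_{r,t}s^{h+r+t+1}x^r\eta\,b_{-r-t-2}\,\eps'x^t,&
\sigma\eta'&=-\sum_rs^{r+1}x^r\eta\,b_{-r-1},\\
\sigma'\sigma&=-1+\sum_{r,t}s^{h+r+t+1}x^r\eta'\,\bar b_{-r-t-2}\,\eps x^t,&
\eps'\sigma&=\sum_ts^t\,\bar b_{-t-1}\,\eps x^t.
\end{align*}
\item \emph{Bubble slides.}
$B_{\la+\alpha_j}(u)E_j=R_{ij}(u,x)\,(E_jB_\la(u))$, where $R_{ij}:=Q_{ij}$
for $i\ne j$ and $R_{ii}(u,x):=\sum_{m:\,s^m=1}(m+1)x^mu^{-m-2}$.
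If $i$ is odd, the odd bubble is central: $\dd E_j=E_j\dd$ and $\dd F_j=F_j\dd$.
\item \emph{Cyclicity.} For $x$ on $E_i$ and $\tau$ on $E_jE_i1_\la$,
$$
x^\sharp=s\,x^\flat+(1-s)\,\dd F,\qquad
\tau^{\sharp\sharp}=(-1)^{|i||j|(\langle h_i+h_j,\la\rangle+1)}\tau^{\flat\flat}.
$$
\item \emph{Generators.} All 2-morphisms are generated by
$x,\tau,\eta,\eps,\eta'$ and $\eps'$.
\end{enumerate}
\end{main}

For the sign in the second formula of (5), see Remark~\ref{sign}.

Part (2) gives the homomorphisms $\beta_{\la;i}$ of \cite{BE} from
symmetric functions to $\End(1_\la)$. Indeed, the elementary and complete
symmetric functions satisfy
$(\sum\mathrm e_nv^n)(\sum(-1)^n\mathrm h_nv^n)=1$. So for even $i$ the
assignment $\mathrm e_n\mapsto c^{-1}b_{n+h-1}$ sends $\mathrm h_n$ to
$(-1)^nc\,\bar b_{n-h-1}$. For odd $i$, replace $n$ by $2n$ in the
subscripts of the bubbles and adjoin $\dd$.

\vspace{2mm}\noindent{\bf Consequences.}
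Three further theorems are deduced in \cite{BE}. Dotted reduced diagrams
span all 2-morphisms over the algebra of bubbles. The covering quantum
group surjects onto the Grothendieck ring. Finally, this surjection is an
isomorphism for bar-consistent data if the Nondegeneracy Conjecture holds.
These are Theorems~\ref{span}, \ref{onto} and \ref{inj} below.
Sections~\ref{pairs}--\ref{spanning} are self-contained.
Section~\ref{groth} quotes the same theorems of Hill--Wang and Clark as
\cite{BE} does. We have no need for the symmetries of
\cite[\S3, \S9]{BE}, the lower terms in the alternating braid relation
\cite[Proposition 7.6]{BE}, or the graphical formula
\cite[Theorem 10.3]{BE}, and we do not reprove these.

\vspace{2mm}\noindent{\bf Discussion.}
The formulae \eqref{old} go back to \cite[\S4.1.4]{R}, and their
normalization to \cite{BHLW}. Negatively dotted bubbles are due to Lauda
\cite{L}, and bubble generating functions are used systematically in
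\cite{BSW1,BS}. From \cite{B,BE} we keep the principle of testing an
identity against the inversion isomorphism and then applying the braid
relation. What is new is to make the bubbles part of the object being
tested.

There are other proofs of biadjointness, but they need extra hypotheses:
integrability in \cite{R}, cyclotomic quotients in \cite{K}, and gradings
with finiteness conditions in \cite{CL,EL}. For the 2-category itself we
know of no proof other than that of \cite{B,BE}; the recent survey
\cite{BSW2} still refers to \cite{B}.
Sections~\ref{spanning}--\ref{groth} follow the strategy of
\cite[\S3]{KL}, as do the corresponding parts of \cite{BE}.

\section{Pairs}\label{pairs}

We start with the standard rules for mates. The adjunction relations give
\begin{equation}\label{m1}
(\eps Z')(E_j\phi^\flat)=(Z'\eps)(\phi F_j),\qquad
(\phi^\flat E_j)(Z\eta)=(F_j\phi)(\eta Z).
\end{equation}
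The first equation characterizes $\phi^\flat$. By the interchange law, it
implies for any $v,v'$ and $\phi_k:E_jZ_k\to Z_k'E_j$ that
\begin{align}
\big((v'E_j)\,\phi\,(E_jv)\big)^\flat&=(F_jv')\,\phi^\flat\,(vF_j),\label{m2}\\
\big((Z_1'\phi_2)(\phi_1Z_2)\big)^\flat&=
(-1)^{|\phi_1||\phi_2|}(\phi_1^\flat Z_2')(Z_1\phi_2^\flat).\label{m3}
\end{align}
Fix $i$ and $\la$. On $EF$ and on $FE$, let $y$ be the dot $x^\flat$ on
the factor $F$. Then
\begin{equation}\label{dots}
xy=syx,\quad \eps y=\eps x,\quad y\eta=x\eta,\quad
\sigma x=sx\sigma-s\eta\eps,\quad \sigma y=sy\sigma-\eta\eps.
\end{equation}
The last two are the mates of the dot relations in \eqref{hecke}, since
$(1_{EE})^\flat=\eta\eps$.

\begin{definition}
Let $X$ and $Y1_\la Z$ be parallel 1-morphisms. We omit $Y$ and $Z$ when
writing 2-morphisms. A \emph{pair} $(a,f)$ of weight $\la$ consists of
$a:X\to YEF1_\la Z$ and a sequence $f_n:X\to Y1_\la Z$ $(n\in\Z)$ such that
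$$
f_n=\eps x^na\quad(n\ge0),\qquad f_n=0\quad(n\ll0).
$$
Its \emph{value} is
$$
\sigma a+\sum_{r\ge0}s^{r+1}x^r\eta f_{-r-1}:X\to YFE1_\la Z.
$$
\end{definition}

Pairs may be added, composed with a 2-morphism into $X$, and composed
horizontally with 1-morphisms. Values behave accordingly.

\begin{lemma}\label{uni}
There is exactly one pair with any prescribed value and any prescribed
terms $f_n$ $(n<h)$, almost all zero.
\end{lemma}

\begin{proof}
If $h\ge0$, the unknown is $a$, and the data prescribe $\sigma a$ and
$\eps x^na$ for $0\le n<h$. If $h\le0$, the unknowns are
$a,f_{-1},\dots,f_h$, and the data prescribe
$\sigma a+\sum_{r<-h}s^{r+1}x^r\eta f_{-r-1}$. So the lemma restates the
invertibility of \eqref{inv1} and \eqref{inv2}.
\end{proof}

Solving these equations in two cases and comparing with \eqref{old}, we
obtain the following two pairs, with $Y$ and $Z$ trivial.
\begin{itemize}
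\item The pair $(\eta',b)$ has value $0$, and $b_n=\delta_{n,h-1}c$ for
$n<h$. This defines $b_n$ for $n<0$.
\item The pair $(-\sigma',g)$ has value $1_{FE}$, and $g_n=0$ for $n<h$.
Its next term is $g_h=s^hc\,\eps'$.
\end{itemize}
By uniqueness they are homogeneous; in particular $|b_n|=|i|(h+n+1)$. We
will not use \eqref{old} again.

\begin{corollary}\label{rec}
Let $(a,f)$ be a pair with value $z$ such that $f_n=0$ for $n<h-1$. Then
\begin{equation}\label{receq}
a=c^{-1}\eta'f_{h-1}-\sigma'z,\qquad f_n=c^{-1}b_nf_{h-1}+g_nz.
\end{equation}
In particular:
\begin{itemize}
\item[(i)] if $z=0$ and $f_{h-1}=c$, then $a=\eta'$ and $f=b$;
\item[(ii)] if $f_{h-1}=0$, then $a=-\sigma'z$ and $\eps'z=s^hc^{-1}f_h$.
\end{itemize}
\end{corollary}

\begin{proof}
The two sides of \eqref{receq} define pairs with the same value and the
same terms for $n<h$.
\end{proof}

\begin{lemma}\label{shift}
If $(a,f)$ is a pair with value $z$, then
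$$
x\cdot(a,f):=\big(xa,(f_{n+1})_n\big),\qquad
y\cdot(a,f):=\big(ya,(s^nf_{n+1})_n\big)
$$
are pairs with values $sxz$ and $syz$.
\end{lemma}

\begin{proof}
They are pairs because $\eps x^ny=s^n\eps x^{n+1}$. By \eqref{dots} and
$f_0=\eps a$, their values are
$$
sx\sigma a-s\eta f_0+\sum_rs^{r+1}x^r\eta f_{-r},\qquad
sy\sigma a-\eta f_0+\sum_rx^r\eta f_{-r}.
$$
In each case the terms involving $f_0$ cancel. What is left is $sxz$ in
the first case, and $syz$ in the second since $yx^r\eta=s^rx^{r+1}\eta$.
\end{proof}

For example, $x^n\cdot(\eta',b)$ has value zero for all $n\geq0$, that is,
\begin{equation}\label{curl}
\sigma x^n\eta'=-\sum_rs^{r+1}x^r\eta\,b_{n-r-1}.
\end{equation}

\section{Bubbles}\label{bubbles}

Parts (2) and (3) of the Main Theorem come from substituting particular
pairs into Corollary~\ref{rec}. The pair $(x-s^hy)\cdot(\eta',b)$ has value
zero. Its terms $(1-s^{n+h})b_{n+1}$ vanish for $n<h-1$. Hence
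\begin{equation}\label{leftdot}
x\eta'=s^hy\eta'+(1-s)\eta'\dd,\qquad(1-s^{n+h})b_{n+1}=(1-s)b_n\dd.
\end{equation}
The pair $x\cdot(-\sigma',g)$ has value $sx$, so
$g_{n+1}=s^hb_n\eps'+sg_nx$. Iterating,
\begin{equation}\label{g}
g_n=\sum_ts^{h+t}b_{n-t-1}\,\eps'x^t.
\end{equation}

For a sequence $f$, put $f(u):=\sum_nf_nu^{-n-1}$, where $u$ is an even
central variable. The series $B(u):=b(u)$ is invertible, as its leading
term is $cu^{-h}$.

\begin{lemma}\label{div}
Let $(a,f)$ be any pair, with value $z$, and write
$B(u)^{-1}f(u)=\sum_{r\in\Z}p_ru^r$. Then
$$
a=\sum_{r\ge0}x^r\eta'p_r-\sigma'z,\qquad
p_{-t-1}=s^{h+t}\eps'x^tz\quad(t\ge0).
$$
\end{lemma}

\begin{proof}
The pair $x^r\cdot(\eta',b)$ has value zero and series $u^rB(u)$. Subtract
$\sum_{r\ge0}(x^r\cdot(\eta',b))p_r$ from $(a,f)$. This leaves a pair with
value $z$ and series $B(u)\sum_{r<0}p_ru^r=O(u^{-h-1})$. By \eqref{receq},
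that pair is $(-\sigma'z,gz)$. By \eqref{g}, its series is
$B(u)\sum_ts^{h+t}\eps'x^tz\,u^{-t-1}$. Now cancel $B(u)$.
\end{proof}

\begin{proof}[Proof of (2) and (3)]
Apply Lemma~\ref{div} to the pair with $a=0$ and $f(u)=1$, whose value is
$s\eta$. It shows that the coefficient of $u^{-n-1}$ in $B(u)^{-1}$ is
$s^{h+n+1}\bar b_n$ for $n\ge0$. We take this as the definition of
$\bar b_n$ for $n<0$.

Suppose that $i$ is odd. Then $\dd^2=0$ by supercommutativity, and
\eqref{leftdot} gives $b_{n+1}=\dd b_n$ for $n+h$ odd. Thus
$B(u)=cu^{-h}(1+\dd u^{-1})e(u^{-2})$ for a power series $e$ with even
coefficients. Its inverse is $c^{-1}u^h(1-\dd u^{-1})e(u^{-2})^{-1}$,
which gives the assertion about $\bar b_{n+1}$. This proves (2).

The first line of (3) records the values of $(-\sigma',g)$ and
$(\eta',b)$, using \eqref{g}. For the second line, take $a=1_{EF}$ and
$f(u)=\sum_t\eps x^tu^{-t-1}$. The value is $\sigma$, and
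$p_r=\sum_ts^{h+r+t+1}\bar b_{-r-t-2}\,\eps x^t$. The formulae for $a$ and
$p_{-1}$ in Lemma~\ref{div} are the two required relations.
\end{proof}

\section{Pulling a strand through a cup}\label{pull}

To recognize a leftward cup by Corollary~\ref{rec}(i), we need a test for
a pair to have value zero. For $a:X\to EFZ$, $w:YE\to Y'E$ and a sequence
$f_n:X\to Z$ vanishing for $n\ll0$, let
$$
\langle w,a\rangle:=(Y'\eps Z)(wFZ)(Ya),\qquad
\Lambda(f):=\sum_rs^{r+1}x_1^r\,(Ef_{-r-1}).
$$

\begin{lemma}\label{test}
In any weight, $(a,f)$ is a pair with value zero if and only if
$\langle x^n,a\rangle=f_n$ for all $n\ge0$ and
$\langle\tau,a\rangle=-\Lambda(f)$.
\end{lemma}

\begin{proof}
The first condition says that $(a,f)$ is a pair. By \eqref{m1}, the
adjunction bijection $z\mapsto(\eps EZ)(Ez)$ takes its value to
$\langle\tau,a\rangle+\Lambda(f)$.
\end{proof}

Write $\tr(w):=\langle w,\eta'\rangle$, with the cup of weight $\la$. This
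closes up the rightmost strand of $w$. By the interchange law,
$$
\tr\big((v'E)\,w\,(vE)\big)=(-1)^{|v||i|(h+1)}v'\tr(w)\,v.
$$
In this section, $b_n$ is always placed in the rightmost region, which has
weight $\la$. Lemma~\ref{test} gives
\begin{equation}\label{tr}
\tr(x^n)=b_n,\qquad\tr(\tau)=-\sum_rs^{r+1}x^rb_{-r-1}.
\end{equation}

Now fix $j\in I$. Put $\kappa:=(-1)^{|i||j|}$ and $\mu:=\la+\alpha_j$, and
let $(\eta'_\mu,b^\mu)$ be the analog of $(\eta',b)$ in weight $\mu$. Define
$$
a:=(\tau F)(E_j\eta'):E_j\to EE_jF,\qquad\xi:=(E\sigma)\,a:E_j\to EFE_j.
$$
Thus $\xi$ is a cup with a $j$-strand passing through both of its legs.
Exchanging the heights of $w$ and $\sigma$ in $\langle w,\xi\rangle$ and
using \eqref{m1}, we get
\begin{equation}\label{xi}
\langle x^n,\xi\rangle=\kappa^n\tr(\tau x_1^n\tau),\qquad
\langle\tau,\xi\rangle=\kappa\tr(\tau_2\tau_1\tau_2).
\end{equation}
The other side of the braid relation on $EE_jE$ has a known trace. Since
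$b_{-r-1}$ passes $\tau:EE_j\to E_jE$ with the sign $\kappa^{h+r}$,
equation \eqref{tr} gives
\begin{equation}\label{other}
\kappa\tr(\tau_1\tau_2\tau_1)=\kappa^h\,\tau\,(E_j\tr(\tau))\,\tau
=-\sum_rs^{r+1}\kappa^r\,\tau x_2^r\tau\,b_{-r-1}.
\end{equation}

\begin{proposition}\label{ij}
If $i\ne j$, then $\eta'_\mu E_j=\xi$ and
$b_n^\mu E_j=\sum_{p,m}Q_{ij}^{pm}x^mb_{n+p}$ for all $n\in\Z$.
\end{proposition}

\begin{proof}
Let $f_n$ denote the sum. It vanishes for
$n<h-d_{ij}-1=\langle h_i,\mu\rangle-1$, and its next term is
$t_{ij}c=c_{\mu;i}$. By Corollary~\ref{rec}(i), it is enough to check that
$(\xi,f)$ passes the test of Lemma~\ref{test}. Whenever $Q_{ij}^{pm}\ne0$,
we have $s^p=1$, and $x^m$ is even on $E_j$.

By \eqref{xi} and \eqref{hecke},
$\langle x^n,\xi\rangle=\tr(Q_{ij}(x_2,x_1)x_2^n)=f_n$. Next,
$\kappa^r\tau x_2^r\tau=Q_{ij}(x_1,x_2)x_1^r$ on $EE_j$. So \eqref{xi},
\eqref{braid} and \eqref{other} give
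\begin{align*}
\langle\tau,\xi\rangle&=-\sum_{p,m}Q_{ij}^{pm}\Big(\sum_rs^{r+1}x_1^{r+p}x_2^m\,b_{-r-1}
+\sum_{r+t=p-1}s^tx_1^rx_2^m\,b_t\Big)\\
&=-\sum_{p,m}Q_{ij}^{pm}\sum_rs^{r+1}x_1^rx_2^m\,b_{p-r-1}=-\Lambda(f).
\end{align*}
The two sums in the first line supply the terms $r\ge p$ and $r<p$ of the
second.
\end{proof}

For $i=j$ there is a correction term. On sequences in $\End(E1_\la)$ that
vanish for $n\ll0$, define an operator $D$ by
$$
(Df)_n:=s\sum_ls^{l(n+1)}x^lf_{n-l-1}.
$$
(For even $i$, this divides $f(u)$ by $u-x$.) Put
$$
T:=D(Eb),\qquad\zeta:=\sum_rs^{r+1}(EFx^r)(E\eta)\,T_{-r-1}:E\to EFE.
$$

\begin{proposition}\label{ii}
If $i=j$, then $\tr(x_2^n\tau)=-T_n$ for $n\ge0$. Moreover,
$\eta'_\mu E=\zeta-\xi$ and $b^\mu E=DT$.
\end{proposition}

\begin{proof}
Induction on $n$ using \eqref{hecke} shows that
\begin{equation}\label{nil}
x_2^n\tau=s^n\tau x_1^n-s\sum_{l<n}s^{l(n+1)}x_1^lx_2^{n-l-1}.
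\end{equation}
By \eqref{tr}, the trace of the first term on the right is
$$
s^{nh}\tr(\tau)x^n=-\sum_rs^{r+1+rn}x^{r+n}b_{-r-1}
=-s\sum_{l\ge n}s^{l(n+1)}x^lb_{n-l-1}.
$$
The trace of the rest supplies the terms $l<n$. Hence $\tr(x_2^n\tau)=-T_n$.

The sequence $DT$ vanishes for $n<h+1=\langle h_i,\mu\rangle-1$, and its
next term is $c=c_{\mu;i}$. So again it is enough to apply
Lemma~\ref{test}, now to $(\zeta-\xi,DT)$. Straightening a zigzag, we have
$$
\langle x^n,\zeta\rangle=\sum_rs^{r+1+rn}x^{r+n}T_{-r-1},\qquad
\langle\tau,\zeta\rangle=s\sum_rx_2^r\tau\,(ET_{-r-1}).
$$
The first of these is the part $l\ge n$ of $(DT)_n$. Multiply \eqref{nil}
on the right by $\tau$ and take traces. Since $\tau^2=0$, we find by
\eqref{xi} that
$$
-\langle x^n,\xi\rangle=s\sum_{l<n}s^{l(n+1)}x^lT_{n-l-1}.
$$
Therefore $\langle x^n,\zeta-\xi\rangle=(DT)_n$.

For the second condition, multiply \eqref{nil} on the right by
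$s\,(Ef_{-n-1})$ and sum over $n\geq 0$. For any sequence $f$ in the domain of
$D$, this gives
$$
s\sum_nx_2^n\tau\,(Ef_{-n-1})
=\tau\Lambda(f)-\sum_{l,k}s^{l+lk}x_1^lx_2^k\,(Ef_{-l-k-2})
=\tau\Lambda(f)-\Lambda(Df).
$$
With $f=T$, we get $\langle\tau,\zeta\rangle=\tau\Lambda(T)-\Lambda(DT)$.
With $f=Eb$, and using \eqref{xi}, \eqref{braid} and \eqref{other}, we get
$$
\langle\tau,\xi\rangle=-\tau\big(\tau\Lambda(Eb)-\Lambda(T)\big)=\tau\Lambda(T).
$$
So $\langle\tau,\zeta-\xi\rangle=-\Lambda(DT)$.
\end{proof}

\begin{proof}[Proof of (4)]
For $i\ne j$, the bubble slide is in Proposition~\ref{ij}. For $i=j$,
expanding the definition gives
$$
(DT)_n=\sum_m\Big(\sum_{l=0}^ms^{m(n+l)}\Big)x^mb_{n-m-2}.
$$
The inner sum is $m+1$ if $s^m=1$, and zero otherwise, as required.

If $i$ is odd, then $R_{ij}=t_{ij}u^{d_{ij}}(1+O(u^{-2}))$ for every $j$.
Comparing the second coefficients in the bubble slide gives
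$\dd E_j=E_j\dd$. Its mate is $F_j\dd=\dd F_j$.
\end{proof}

\section{Second adjunction and cyclicity}\label{adj}

We have just computed $\eta'_\mu E$ by viewing $EFE$ as $(EF1_\mu)E$. We
now view it as $E(FE1_\la)$, and then treat the mate of the identity in the
same way. Keep the notation of section~\ref{pull}, and put
$$
a':=\kappa\,(E\sigma^\flat)(\eta'F_j):F_j\to EF_jF.
$$
By \eqref{m2}--\eqref{m3}, we have $\xi^\flat=(\sigma F)\,a'$ and
$(\eta'_\mu E_j)^\flat=F_j\eta'_\mu$.

\begin{proposition}
Part (1) of the Main Theorem holds. So do the pitchfork relations, for all
$i$ and $j$:
\begin{equation}\label{pitch}
(\tau F)(E_j\eta')=(E\sigma')(\eta'_\mu E_j),\qquad
(\sigma'F)(F_j\eta'_\mu)=\kappa\,(E\sigma^\flat)(\eta'F_j).
\end{equation}
\end{proposition}

\begin{proof}
For $i\ne j$, invert $\sigma$ in the identity $\eta'_\mu E_j=\xi$ and in
its mate to get \eqref{pitch}.

Let $i=j$. Proposition~\ref{ii} says that $(-a,T)$ is a pair of weight
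$\la$, with $Y=E$, whose value is $\eta'_\mu E$. Also $T_n=0$ for $n<h$ and
$T_h=sc$. Corollary~\ref{rec}(ii) now gives the first relation in
\eqref{pitch}, and $(E\eps')(\eta'_\mu E)=s^{h+1}$.

Written out in full,
$\zeta=\sum_{k,r}s^r(x^kFE)(EFx^r)(E\eta)(Eb_{-k-r-2})$. Since
$(E\eta)^\flat=\eta F$, the rules \eqref{m2}--\eqref{m3} give
$$
\zeta^\flat=\sum_ks^{k+1}\big((x^k\eta)F\big)\,T'_{-k-1},\quad\text{where }\
T'_n:=s^n\sum_rs^r(x^r)^\flat\,(b_{n-r-1}F).
$$
For $n\ge0$, the interchange law, \eqref{m1} and \eqref{curl} give
$$
\big((\eps x^n)F\big)\,a'=s^{n+1}(F\eps)\big((\sigma x^n\eta')F\big)=-T'_n.
$$
So $(-a',T')$ is a pair of weight $\la$, with $Z=F$, whose value is
$\zeta^\flat-\xi^\flat=F\eta'_\mu$. Also $T'_n=0$ for $n<h$ and
$T'_h=s^hc$. Corollary~\ref{rec}(ii) gives the second relation in
\eqref{pitch}, and $(\eps'F)(F\eta'_\mu)=1$.
\end{proof}

\begin{proof}[Proof of (5)]
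By (1) and the interchange law,
$$
(\psi F)(Z\eta')=(E\chi)(\eta'Z)\quad\Longrightarrow\quad
\psi^\sharp=(-1)^{|\chi||i|(h+1)}\chi.
$$
By \eqref{leftdot}, this applies to $\psi=x$ and
$\chi=s^hx^\flat+(1-s)s^{h+1}F\dd$. Together with (4), it gives the formula
for $x^\sharp$. Applied to \eqref{pitch}, with $i$ and $j$ exchanged in the
second relation, it gives
\begin{equation}\label{rot}
\tau^\sharp=\kappa^{\langle h_i,\la\rangle+1}\sigma',\qquad
(\sigma')^\sharp=\kappa^{\langle h_j,\la\rangle}\tau^{\flat\flat}
\end{equation}
for $\tau:E_jE_i\to E_iE_j$. The formula for $\tau^{\sharp\sharp}$ follows.
\end{proof}

\begin{proof}[Proof of (6)]
We must generate the inverses that were adjoined in the definition of
$\UU$. For $\sigma'$, use \eqref{rot}. In at least one of the sequences $b$
and $\bar b$, all terms of negative index are scalars, so both sequences
are generated, by (2). The remaining entries of the inverse of \eqref{inv2}
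are of the form $\pm g_n$, which are given by \eqref{g}. Those of the
inverse of \eqref{inv1} come from pairs with value zero and
$f_n=\delta_{n,m}$ for $n<h$. They are given by Lemma~\ref{div}, with
$p_r=\pm\bar b_{-r-m-2}$ for $r\ge0$.
\end{proof}

This completes the proof of the Main Theorem.

\begin{remark}\label{sign}
The introduction to the arXiv version of \cite{BE} displays cyclicity of
crossings without a sign. This agrees with (5) unless $i$ and $j$ are both
odd. Here is a separate check that a sign is needed. Take $i=j$ and $h$
odd, so that all cups and caps are even. Apply both double mates to
$\tau x_1+x_2\tau=1$. The relation $x^\sharp=-x^\flat+2\dd F$, which is as
in \cite{BE}, and the equality $\tau^{\sharp\sharp}=\tau^{\flat\flat}$
would together give $1_{FF}=-1_{FF}$. Similarly, the factor $R_{ij}=t_{ij}$
should be inserted in the case $d_{ij}=0$ of \cite[Proposition 7.3]{BE}, as
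one sees from the leading terms.
\end{remark}

\section{The spanning theorem}\label{spanning}

A \emph{diagram} is a composite of cups, caps and crossings, drawn in the
usual way as a collection of oriented colored curves in a rectangle. It is
\emph{reduced} if no strand is closed, no strand crosses itself, and no two
strands cross twice. A \emph{triangle move} passes a strand over a
crossing. Let $A_\la$ be the subalgebra of $\End(1_\la)$ generated by the
bubbles of all colors. This is the image of the homomorphism $\beta_\la$ of
\cite{BE}.

\begin{theorem}\label{span}
Let $X,Y:\la\to\mu$ be 1-morphisms. Choose one reduced diagram from $X$ to
$Y$ for each possible pairing of the endpoints, and choose a point on each
of its strands. The 2-morphisms obtained by placing any numbers of dots at
these points generate $\Hom(X,Y)$ as a right $A_\la$-module. In particular,
$\End(1_\la)=A_\la$.
\end{theorem}

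The planar input is the lens argument of Steinitz (cf.\ \cite[\S13.1]{G}),
which we include for completeness.

\begin{lemma}\label{lens}
Using isotopies and triangle moves, any diagram that is not reduced can be
made to contain an empty circle, monogon or bigon. Any two reduced diagrams
with the same pairing are related by these moves.
\end{lemma}

\begin{proof}
Consider a disc $\Delta$ bounded by an arc $\alpha$ of a strand and another
arc $\beta$. Suppose that the pieces of strands in $\Delta$ are simple arcs
from $\alpha$ to $\beta$, any two crossing at most once. We claim that all
crossings can be removed from the interior of $\Delta$ by moving $\alpha$.
If there are any, look at the triangles formed by $\alpha$, a piece
$\gamma$, and the first piece $\gamma'$ that $\gamma$ meets after leaving
$\alpha$. A minimal such triangle is empty. For otherwise, the first piece
to meet $\gamma'$ enters the triangle and can leave only through $\alpha$,
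giving a smaller one. Move $\alpha$ across the empty triangle and repeat.

A diagram that is not reduced contains a simple closed curve with at most
two corners. Take one bounding a minimal disc $\Delta$. By minimality,
$\Delta$ is either empty or a bigon of the kind just considered. In the
latter case, remove the crossings from $\Delta$. Then move the pieces out
over a corner, one at a time.

Given two reduced diagrams with the same pairing, choose paired endpoints
bounding a boundary interval $\beta$ that contains no other pair. Let
$\alpha$ be the strand joining them. The claim applies in both diagrams,
after which they agree near $\Delta$ up to isotopy. Cut off a neighborhood
of $\Delta$ and use induction on the number of strands.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{span}]
By (1), (5) and \eqref{rot}, every crossing is a rotation of $\pm\tau$, and
isotopic diagrams are equal up to sign. To \emph{decorate} a diagram means
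to put dots on its strands and bubbles in its regions. Decorated diagrams
span, by (6). Fix a diagram $\Gamma$, and work modulo decorated diagrams
with fewer crossings. Let $V(\Gamma)$ be the span of the decorations of
$\Gamma$.

By (4) and its mate, and since $R_{ij}$ is an invertible series, bubbles
cross strands in either direction at the cost of creating dots. By
\eqref{hecke} and (5), dots slide along strands up to sign, modulo terms in
which a dot becomes a central odd bubble. So $V(\Gamma)$ is spanned by
decorations with all bubbles on the right and all dots at one freely
chosen point of each strand. In particular, we may keep the decorations
away from any local move. It follows that $V(\Gamma)$ is an isotopy
invariant. By \eqref{hecke}, (3) and the definition of $\sigma'$, it is
zero if $\Gamma$ has an empty monogon or bigon. An empty circle with dots
is itself a bubble.

Next we check that $V(\Gamma)$ is invariant under triangle moves. If the
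triangle is not cyclically oriented, the move is a rotation of
\eqref{braid}. For instance,
$\tau_2\sigma_1\sigma_2=\pm\sigma_1\sigma_2\tau_1$ on $E_iE_kF_j$, modulo
terms with no crossings. Composing with $\sigma_1'$ and $\sigma_2'$, we get
$$
\sigma_1'\tau_2\sigma_1\,(\sigma_2\sigma_2')\equiv
\pm(\sigma_1'\sigma_1)\,\sigma_2\tau_1\sigma_2'
$$
modulo terms with two crossings. Each bracket is $\pm1$, plus the cup-cap
terms from (3) when its two colors agree. Those terms produce decorations
of diagrams with an empty bigon, because
$\tau_2\sigma_1\eta_2=\tau_2^2\eta_1$ and
$\eps_1\sigma_2\tau_1=\eps_2\tau_1^2$ by \eqref{m1}. Hence
$\sigma_1'\tau_2\sigma_1\equiv\pm\sigma_2\tau_1\sigma_2'$ modulo fewer
crossings. Every move on a cyclically oriented triangle is a rotation of
this one.

The theorem now follows from Lemma~\ref{lens}, by induction on the number
of crossings and then on the number of closed strands.
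\end{proof}

\section{The Grothendieck ring}\label{groth}

Assume from now on that $\kk=\kk_{\bar0}$ is a field, that
$d_id_{ij}=d_jd_{ji}$ for positive integers $d_i$, and that $Q_{ij}$ is
homogeneous when $u$ and $v$ have degrees $2d_i$ and $2d_j$. Then $\UU$ is
graded by
$$
\deg x=2d_i,\quad\deg\tau=d_id_{ij},\quad
\deg\eta=\deg\eps'=d_i(1+h),\quad\deg\eps=\deg\eta'=d_i(1-h).
$$
The algebra $A_\la$ is spanned by $1$ and its ideal $A_\la^+$ of elements
of positive degree.

Adjoin shifts $q^m\pi^aX$ of the 1-morphisms as in
\cite[Definition 6.10]{BE2}. A 2-morphism $q^m\pi^aX\to q^n\pi^bY$ is to be
a 2-morphism $X\to Y$ of degree $m-n$ and parity $a+b$. Let $\CC$ be the
result of further adjoining direct sums and summands. Its split
Grothendieck ring $K_0(\CC)$ is an algebra over
$\LC:=\Z[q^{\pm1},\pi]/(\pi^2-1)$. We continue to use $\Hom$ and $\End$ for
2-morphisms of all degrees and parities.

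Put $q_i:=q^{d_i}$, $\pi_i:=\pi^{|i|}$ and
$[n]_i:=(q_i^n-(\pi_iq_i)^{-n})/(q_i-(\pi_iq_i)^{-1})$. The covering
quantum group $\dot U$ is the algebra over $\mathbb Q(q)[\pi]/(\pi^2-1)$
with orthogonal idempotents $1_\la$ and generators
$e_i1_\la=1_{\la+\alpha_i}e_i$ and $f_i1_\la=1_{\la-\alpha_i}f_i$. Writing
$e_i^{(n)}:=e_i^n/[1]_i\cdots[n]_i$, its relations are
\begin{gather}
(e_if_j-\pi^{|i||j|}f_je_i)1_\la=\delta_{ij}[h]_i1_\la,\label{comm}\\
\sum_{r=0}^{d_{ij}+1}(-1)^r\pi_i^{r|j|+r(r-1)/2}
e_i^{(d_{ij}+1-r)}e_je_i^{(r)}1_\la=0\qquad(i\ne j),\label{serre}
\end{gather}
and \eqref{serre} with $f$ in place of $e$. The divided powers generate an
$\LC$-form $\dot U_\LC$. There is an antiautomorphism $*$ which inverts
$q$, fixes $\pi$ and each $1_\la$, and satisfies
\begin{equation}\label{star}
(e_i1_\la)^*=q_i^{-h-1}1_\la f_i,\qquad
(f_i1_\la)^*=q_i^{h-1}\pi_i^{h+1}1_\la e_i.
\end{equation}
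Up to factors $\pm q^m\pi^a$, it interchanges the two families of divided
powers and the two families of Serre relations.

Let $H$ be the quiver Hecke superalgebra, defined by
\eqref{hecke}--\eqref{braid}. We quote two results, in the normalization
and generality in which they are used in \cite[\S\S10--11]{BE}.
\begin{itemize}
\item[(HW)] \cite[Theorem 6.14, Proposition 6.15]{HW}. The Grothendieck
ring of finitely generated graded projective $H$-supermodules is the
divided power $\LC$-form of the algebra with generators $\theta_i$ and
relations \eqref{serre}. Here $\theta_i$ is the class of the projective on
one strand of color $i$, and $\theta_i^{(n)}$ is also the class of a
projective. Each irreducible graded $H$-supermodule is absolutely
irreducible of type $\mathtt M$, so its endomorphisms are scalars.
\item[(C)] \cite[Proposition 5.8, Theorem 5.12]{C}. Assume that the datum is
\emph{bar-consistent}, that is, $d_i\equiv|i|\pmod2$ for all $i$. Then
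$\dot U$ has a non-degenerate form $(-,-)$, antilinear in the first
argument and linear in the second, with three properties. The subspaces
$1_\mu\dot U1_\la$ are mutually orthogonal. We have $(vw,w')=(w,v^*w')$. On
two monomials in the $e_i$ with the same idempotent $1_\la$, the form is
Lusztig's: it is the sum, over the color-preserving permutations between
them, of
$$
\prod_{\text{strands }i}(1-\pi_iq_i^2)^{-1}
\prod_{\text{crossings }i,j}\pi^{|i||j|}q^{d_id_{ij}}.
$$
\end{itemize}
A projective $H$-supermodule $M$ determines a 1-morphism $E(M)1_\la$ of
$\CC$, compatibly with sums, shifts and products. In particular, this
defines $E_i^{(n)}1_\la$. By the two adjunctions, each 1-morphism $X$ of
$\CC$ has a right dual $X^*$, given on generators by \eqref{star}. Let
$F_i^{(n)}1_\la$ be the shift of the right dual of $1_\la E_i^{(n)}$ for
which $[F_i^n1_\la]=[1]_i\cdots[n]_i\,[F_i^{(n)}1_\la]$.

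\begin{theorem}\label{onto}
There is a unique $\LC$-algebra homomorphism
$\gamma:\dot U_\LC\to K_0(\CC)$ taking $1_\la$, $e_i^{(n)}1_\la$ and
$f_i^{(n)}1_\la$ to the classes of $1_\la$, $E_i^{(n)}1_\la$ and
$F_i^{(n)}1_\la$. It is surjective.
\end{theorem}

\begin{proof}
By Theorem~\ref{span}, the grading on each $\End(X1_\la)$ is bounded below.
Modulo the ideal generated by $A_\la^+$, it is finite-dimensional in each
degree, and the degree zero part of this ideal is nilpotent. So $\CC$ is
Krull--Schmidt, and no non-zero $X$ is isomorphic to $q^mX$ with $m\ne0$.
Thus $K_0(\CC)$ is free over $\Z[q^{\pm1}]$, and we may construct $\gamma$
over $\mathbb Q(q)$ and then restrict. The relation \eqref{comm} holds by
the inversion relations. The relation \eqref{serre} holds by (HW), and its
analog for $f$ follows on taking right duals. Note that
$\gamma(w^*)=\gamma(w)^*$.

Let $\CC_{<N}$ consist of the sums of shifts of summands of words of length
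less than $N$. Assume inductively that their classes lie in the image of
$\gamma$. Let $X\notin\CC_{<N}$ be an indecomposable summand of a word of
length $N$. By the inversion relations, we may shift $X$ and assume that
all $E$'s in this word are to the left of all $F$'s. Then $X$ is a summand
of $Y:=E(M)E(M')^*1_\la$ for indecomposable projectives $M$ and $M'$. The
class $[Y]$ is in the image, by (HW).

In Theorem~\ref{span}, a diagram joining two bottom endpoints can be chosen
to factor through a shorter word. For our word, each of the other diagrams
can be chosen as an upward diagram beside a downward one. So, modulo
2-morphisms factoring through $\CC_{<N}$, the algebra $\End(Y)$ is a
quotient of
$$
\End(M)\otimes\End(M')^{\mathrm{sop}}\otimes A_\la,
$$
where $\mathrm{sop}$ denotes the opposite superalgebra. Each factor is
bounded below and has the form $\kk\oplus J$, where $J$ is a homogeneous
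ideal some power of which lies in positive degrees. For $A_\la$, take
$J=A_\la^+$. For $\End(M)$, take the graded radical. It has codimension one
by (HW). It is nilpotent modulo the ideal generated by all elements of
sufficiently large degree, as that ideal has finite codimension, and that
ideal lies in positive degrees.

It follows that the even degree zero part of the tensor product is local.
So $Y$ has only one indecomposable summand outside $\CC_{<N}$, counted with
multiplicity. Thus $Y\cong X\oplus X'$ with $X'\in\CC_{<N}$, and $[X]$ is
in the image.
\end{proof}

The Nondegeneracy Conjecture of \cite{BE} asserts that $\beta_\la$ is
injective and that the generating sets of Theorem~\ref{span} are bases.

\begin{theorem}\label{inj}
Suppose that the datum is bar-consistent and that the Nondegeneracy
Conjecture holds, at least for words in the $E_i$. Then $\gamma$ is an
isomorphism.
\end{theorem}

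\begin{proof}
For parallel $X,Y:\la\to\mu$ in $\CC$, let $([X],[Y])$ be the
$(q,\pi)$-dimension of $\Hom(X,Y)/\Hom(X,Y)A_\la^+$. Set it equal to zero
if they are not parallel. By Theorem~\ref{span}, this is a sesquilinear
form with values in $\mathbb Q((q))[\pi]/(\pi^2-1)$. Its pullback along
$\gamma$, extended to $\dot U$, has the three properties in (C): the first
by definition, the second by adjunction, and the third by hypothesis.

These properties determine the form. The first two reduce it to the values
$(1_\la,w)$. By \eqref{comm}, we may take $w=v^*v'$ for monomials $v,v'$ in
the $e_i$, and then $(1_\la,w)=(v,v')$. So the pullback is Clark's form.
It is non-degenerate, hence $\ker\gamma=0$.
\end{proof}

\begin{thebibliography}{BHLW}

\bibitem[BHLW]{BHLW} A. Beliakova, K. Habiro, A. Lauda and B. Webster,
Cyclicity for categorified quantum groups, {\em J. Algebra} {\bf 452}
(2016), 118--132.

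\bibitem[B]{B} J. Brundan, On the definition of Kac-Moody 2-category,
{\em Math. Ann.} {\bf 364} (2016), 353--372.

\bibitem[BE]{BE} J. Brundan and A. Ellis, Super Kac-Moody 2-categories,
{\em Proc. London Math. Soc.} {\bf 115} (2017), 925--973; references are to
{\tt arXiv:1701.04133}.

\bibitem[BE2]{BE2} J. Brundan and A. Ellis, Monoidal supercategories,
{\em Commun. Math. Phys.} {\bf 351} (2017), 1045--1089.

\bibitem[BS]{BS} J. Brundan and A. Savage, Isomeric Heisenberg and
Kac-Moody categorification I, {\tt arXiv:2511.18587}.

\bibitem[BSW1]{BSW1} J. Brundan, A. Savage and B. Webster, Heisenberg and
Kac-Moody categorification, {\em Selecta Math.} {\bf 26} (2020), no.~74.

\bibitem[BSW2]{BSW2} J. Brundan, A. Savage and B. Webster, An update on
Heisenberg and Kac-Moody categorification, {\tt arXiv:2508.14378}.

\bibitem[CL]{CL} S. Cautis and A. Lauda, Implicit structure in
2-representations of quantum groups, {\em Selecta Math.} {\bf 21} (2015),
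201--244.

\bibitem[C]{C} S. Clark, Quantum supergroups IV: the modified form,
{\em Math. Z.} {\bf 278} (2014), 493--528.

\bibitem[EL]{EL} A. Ellis and A. Lauda, An odd categorification of
$U_q(\mathfrak{sl}_2)$, {\em Quantum Topol.} {\bf 7} (2016), 329--433.

\bibitem[G]{G} B. Gr\"unbaum, {\em Convex Polytopes}, second edition,
Springer, 2003.

\bibitem[HW]{HW} D. Hill and W. Wang, Categorification of quantum Kac-Moody
superalgebras, {\em Trans. Amer. Math. Soc.} {\bf 367} (2015), 1183--1216.

\bibitem[KKT]{KKT} S.-J. Kang, M. Kashiwara and S. Tsuchioka, Quiver Hecke
superalgebras, {\em J. Reine Angew. Math.} {\bf 711} (2016), 1--54.

\bibitem[K]{K} M. Kashiwara, Biadjointness in cyclotomic
Khovanov-Lauda-Rouquier algebras, {\em Publ. Res. Inst. Math. Sci.}
{\bf 48} (2012), 501--524.

\bibitem[KL]{KL} M. Khovanov and A. Lauda, A categorification of quantum
$\mathfrak{sl}(n)$, {\em Quantum Topol.} {\bf 1} (2010), 1--92.

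\bibitem[L]{L} A. Lauda, A categorification of quantum $\mathfrak{sl}(2)$,
{\em Adv. Math.} {\bf 225} (2010), 3327--3424.

\bibitem[R]{R} R. Rouquier, 2-Kac-Moody algebras, {\tt arXiv:0812.5023}.

\end{thebibliography}

\end{document}
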